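# A short proof of Motohashi's formula for individual Dirichlet *L*-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaneko's reciprocity formula expands the shifted fourth moment of a Dirichlet *L*-function of prime modulus $q$ as a cubic moment of automorphic *L*-functions of level dividing $q^2$. We give a short proof from Hurwitz's formula, the Kuznetsov formula and one orthogonal projection, which removes the oldforms. The argument needs no case distinctions among characters and works for every modulus. It also corrects the local weights at $q$, which in the published formula rest on a false identity.

## 1. Introduction

Let $\chi$ be a primitive Dirichlet character modulo $q>1$, and let $\mathsf s=(s_1,s_2,s_3,s_4)$. We study

$$\mathcal Z_2(\mathsf s;g;\chi)=\int_{-\infty}^{\infty}L(s_1+it,\chi)L(s_2+it,\chi)L(s_3-it,\overline\chi)L(s_4-it,\overline\chi)\,g(t)\,dt .$$

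At the central point $s_1=\dots=s_4=1/2$ this is a smoothed fourth moment of $L(1/2+it,\chi)$. Kaneko [13, Theorem 1.1] gave a spectral expansion of it for prime $q$. We prove that expansion for all $q$, with the same test functions, shifts and integral transforms. Our weights at $q$ differ from the printed ones, for the reason given in Section 1.3.

### 1.1. Background

The prototype is Motohashi's formula for $\zeta(s)$ [17, Theorem 4.2]. Its proof passes through the Ramanujan expansion of the divisor function, the Estermann zeta function and the Kuznetsov formula, and [13] follows this route. Blomer, Humphries, Khan and Milinovich [2] treated an average over $\chi$ by additive reciprocity. Topacogullari [21] obtained an asymptotic formula for individual $\chi$.

Other proofs avoid Kloosterman sums. Bruggeman and Motohashi [5] use a Poincaré series and the Kirillov model. Nelson [19] regularises a period identity of Michel and Venkatesh [16], and Wu [22] uses a pre-trace formula on $2\times2$ matrices. See also [3, 15, 23]. The adelic formulas are very general. To reach an explicit identity for $\mathcal Z_2$ from them, one must still choose test vectors and compute the local transforms at $q$ and at infinity.

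### 1.2. The main result

Put

$$w_1=\frac{s_1+s_2+s_3+s_4-1}{2},\quad w_2=\frac{1-s_1+s_2-s_3+s_4}{2},\quad w_3=\frac{1-s_1+s_2+s_3-s_4}{2},\quad \nu=\frac{s_2-s_1}{2}.$$

For a character $\psi$ modulo $q$, let $\psi^*$ be the primitive character inducing it. Let $\tau(\psi,n)=\sum_{x \bmod q}\psi(x)e(nx/q)$ and $\tau(\psi)=\tau(\psi,1)$. A superscript $q$ on an *L*-function removes the Euler factors at the primes dividing $q$, and a subscript $q$ keeps only those factors.

**The spectrum.** For an even character $\omega$ modulo $q$, let $\mathcal F(\omega)$ consist of the following objects.

* The cuspidal newforms $f$ of any level $N\mid q^2$ and central character $\omega$, with $\lambda_f(1)=1$. These are holomorphic of even weight $k$, or Maaß forms of weight $0$, spectral parameter $t_f$ and parity $\epsilon_f$. The pseudo-eigenvalue $\eta_f$ is defined by $f|W_N=\eta_f\overline f$, where $W_N=\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$ and $\overline f$ is the newform with conjugate coefficients.
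* The Eisenstein data $f=(\psi_1,\psi_2,t)$, where $\psi_1,\psi_2$ are characters modulo $q$ with $\psi_1\psi_2=\omega$ and $t\in\mathbb R$. Here $\lambda_f(n)=\sum_{ab=n}\psi_1^*(a)\psi_2^*(b)(a/b)^{it}$, $t_f=t$ and $\epsilon_f=\psi_1(-1)$.

We write $L(s,f\otimes\overline\psi)=\sum_n\lambda_f(n)\overline{\psi^*}(n)n^{-s}$ and

$$\int_{\mathcal F(\omega)}H(f)\,df=\sum_{f\text{ cuspidal}}\frac{H(f)}{L^q(1,\mathrm{Ad}^2f)}+\frac{q}{\varphi(q)}\sum_{\psi_1\psi_2=\omega}\int_{-\infty}^\infty\frac{H(\psi_1,\psi_2,t)}{|L(1+2it,\overline{\psi_1}\psi_2)|^2}\frac{dt}{2\pi}.$$

**The weights at infinity.** Define

$$G(y)=\int_{-\infty}^\infty \frac{g(t)\,dt}{(1+y)^{s_1+it}},\qquad \mathring g(u)=\int_0^\infty G(y)y^{u-1}dy,\qquad M(z)=\mathring g(w_1-z)\Gamma(w_2-z)\Gamma(w_3-z),$$

$$\Xi(\xi)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\Gamma(\xi+z)}{\Gamma(\xi+1-z)}M(z)\,dz .$$

The path has the poles of $\Gamma(\xi+z)$ on its left and those of $M$ on its right. Set

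$$\begin{aligned}\Phi^+(\xi)&=-\frac{(2\pi)^{-2\nu}}{2\sin\pi\xi}\cos\frac{\pi(s_3-s_4)}2\,\{\Xi(\xi)-\Xi(-\xi)\},\\ \Phi^-(\xi)&=\frac{(2\pi)^{-2\nu}}{2\sin\pi\xi}\,\{\sin\pi(\nu+\xi)\,\Xi(\xi)-\sin\pi(\nu-\xi)\,\Xi(-\xi)\}.\end{aligned}$$

These are the transforms of [13, (3.26)–(3.28)], whose integration variable is our $w_1-z$. For Maaß and Eisenstein $f$, put $\Theta^+(f)=\Phi^+(it_f)$ and $\Theta^-(f)=\epsilon_f\Phi^-(it_f)$. For holomorphic $f$, put

$$\Theta^+(f)=(2\pi)^{-2\nu}i^k\cos\frac{\pi(s_3-s_4)}2\,\Xi\Big(\frac{k-1}2\Big),\qquad\Theta^-(f)=0.$$

**The weights at $q$.** For $r\mid q^\infty$, define $\gamma_f(r)$ in the cuspidal and Eisenstein cases respectively by

$$\sum_{r\mid q^\infty}\frac{\gamma_f(r)}{r^s}=\eta_f\Big(\frac{q^2}{N}\Big)^{1/2-s}\frac{L_q(s,\overline f)}{L_q(1-s,f)},\qquad \gamma_f(r)=\frac1q\sum_{ab=r}\tau(\psi_1,a)\tau(\psi_2,b)\Big(\frac ba\Big)^{it}.\tag{1.1}$$

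Then define $\Omega(f,\psi)$ by

$$\sum_{r_1,r_2,r_3\mid q^\infty}\overline{\gamma_f(r_1r_2r_3)}\prod_{j=1}^3\frac{\tau(\psi,r_j)}{r_j^{w_j}}=\Omega(f,\psi)\prod_{j=1}^3L_q(w_j,f\otimes\overline\psi).\tag{1.2}$$

It is a Dirichlet polynomial in the $w_j$ (Lemma 2.6). For primitive $\psi$ it is the constant $\tau(\psi)^3\overline{\gamma_f(1)}$. The cubic moment is

$$\mathcal M_\pm(\mathsf s)=\frac{q^{s_2-s_1-2}}{\varphi(q)\tau(\overline\chi)}\sum_{\psi \bmod q}\psi(\mp1)\tau(\overline{\chi\psi})\int_{\mathcal F(\psi^2)}\Omega(f,\psi)\prod_{j=1}^3L(w_j,f\otimes\overline\psi)\;\Theta^\pm(f)\,df.\tag{1.3}$$

**The main term.** Write the Eisenstein part of $\mathcal M_++\mathcal M_-$ as $\frac1{2\pi i}\int_{(0)}I(\xi)\,d\xi$ with $\xi=it$. The integrand $I$ is meromorphic in $\xi$. Put

$$\mathcal D=G(0)\,\frac{\zeta^q(s_1+s_3)\zeta^q(s_1+s_4)\zeta^q(s_2+s_3)\zeta^q(s_2+s_4)}{\zeta^q(s_1+s_2+s_3+s_4)},$$

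$$\mathcal P(\mathsf s)=\frac{\mathring g(s_1+s_3-1)\zeta(s_1+s_3-1)}{q}\,\frac{\zeta^q(1-s_1+s_2)\zeta^q(1-s_3+s_4)\zeta^q(s_2+s_4)}{\zeta^q(2-s_1+s_2-s_3+s_4)}\sum_{d\mid q}\mu\Big(\frac qd\Big)d^{2-s_1-s_3},$$

$$\mathcal R(\mathsf s)=2\sum_{j=1}^3\ \sum_{0\leqslant n<1-\Re w_j}\operatorname*{Res}_{\xi=1-w_j-n}I(\xi),\qquad \mathcal Q(\mathsf s)=\mathcal P(\mathsf s)+\mathcal P(s_1,s_2,s_4,s_3)+\mathcal R(\mathsf s).$$

Finally, let $\overline{\mathsf s}=(\overline{s_3},\overline{s_4},\overline{s_2},\overline{s_1})$ and $\mathcal N(\mathsf s)=\mathcal D+\mathcal Q(\mathsf s)+\overline{\mathcal Q(\overline{\mathsf s})}$.

**Theorem 1.1.** *Let $\chi$ be primitive modulo any $q>1$, and let $g$ and $B$ be as in Convention 1.3. In the polydisc $\mathcal B=\{|s_1|,\dots,|s_4|<B\}$ we have*

$$\mathcal Z_2(\mathsf s;g;\chi)=\mathcal N(\mathsf s)+\sum_\pm\Big(\mathcal M_\pm(\mathsf s)+\overline{\mathcal M_\pm(\overline{\mathsf s})}\Big).\tag{1.4}$$

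*More precisely, outside a closed null set every term is defined and (1.3) converges absolutely. The function $\mathcal R+\mathcal M_++\mathcal M_-$ extends meromorphically to $\mathcal B$, and (1.4) is an identity of meromorphic functions. Near the central point, $\mathcal M_\pm$ and $\mathcal N$ are holomorphic.*

### 1.3. Prime moduli

Let $\mathcal H_\pm(\chi,\psi)=\psi(\mp1)\tau(\psi)\tau(\overline{\chi\psi})J(\psi,\psi)$ as in [13, §3.5.1], where $J$ is the Jacobi sum.

**Corollary 1.2.** *Let $q$ be prime. Then (1.4) holds with $\mathcal M_\pm=\mathcal J_\pm+\mathcal E_\pm$, where $\mathcal E_\pm$ is the contribution to (1.3) of the principal and quadratic characters, and*

$$\mathcal J_\pm=\frac{q^{s_2-s_1-2}}{\tau(\overline\chi)}\sum_{\psi^2\neq\psi_0}\mathcal H_\pm(\chi,\psi)\int_{\mathcal F(\psi^2)}c_f\prod_{j=1}^3L(w_j,f\otimes\overline\psi)\;\Theta^\pm(f)\,df,$$

$$c_f=\begin{cases}-1/\varphi(q)&\text{if $f$ has level $q$},\\ \tau(\psi^2)\overline{\eta_f}/\varphi(q)&\text{if $f$ has level $q^2$}.\end{cases}$$

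*The level of an Eisenstein datum is the product of the conductors of $\psi_1$ and $\psi_2$. When this is $q^2$, we put $\eta_f=\tau(\psi_1)\tau(\psi_2)/q$.*

Split into its Maaß, Eisenstein and holomorphic parts, this is [13, Theorem 1.1] with corrected weights. The printed formula has $\mu(d)/d$ in place of $c_f$ at level $dq$. **We do not prove the formula with the printed weights**, because they come from a false identity.

That identity is [13, (3.18)]. It arises by substituting $n\overline q^{\,2}$ for the fixed integer $n$ in a formula of Blomer and Milićević [4], although $\overline q$ depends on the modulus of summation. Take $m=1$ there, and a test function that isolates the first term on each side. The identity then asserts that

$$\sum_{x\bmod q}\psi^2(x)\,e\Big(\frac{x+n\overline x}{q}\Big)=\tau(\psi^2)\qquad\text{whenever }q\nmid n .$$

Summing over $1\leqslant n<q$ gives $-\tau(\psi^2)=(q-1)\tau(\psi^2)$, which is impossible.

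The correction puts into $\mathcal J_\pm$ the pseudo-eigenvalue that [13] already has in $\mathcal E_\pm$. We have also recomputed the normalising constants and the Euler factors at $q$ in the other terms, and some of these differ from the printed ones. We make no claim about the applications given in [13].

### 1.4. Outline of the method

The off-diagonal terms are indexed by solutions of $a\ell-bc=m$. We read this equation as a congruence modulo $\ell$ and apply Hurwitz's formula in $b$ and $c$. The resulting exponential sum is the geometric side of a Kuznetsov formula whose spectral side contains three Hecke eigenvalues. Summing these gives the three *L*-functions directly.

The level is handled by one observation. The exponential sum is unchanged when prime factors of $q$ are moved from one of its arguments to another, so one argument may be taken coprime to $q$. Then only one vector in each oldclass contributes, namely the newform with its coefficients at integers not coprime to $q$ deleted.

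| Task | In [13] | Here |
| --- | --- | --- |
| Reaching Kloosterman sums | Ramanujan expansion, additive detection of two congruences, Estermann zeta function | Hurwitz's formula |
| Character sums | several lemmas, with cases according to $\psi$ | one identity |
| Spectral expansion | two pairs of cusps, the transformation from [4], orthonormalised oldforms | one pair of cusps, one projection |
| Forming the *L*-functions | convolution with a divisor function | the Hecke relation |

Several ingredients are borrowed.

* The dissection is Atkinson's. The transforms and the plan of continuation are Motohashi's [17].
* Reading $a\ell-bc=m$ as a congruence is classical [7, 10], and Hurwitz's formula has a similar role in [2].
* Lemma 2.2 is the form of Selberg's identity due to Bykovskii, Kuznetsov and Vinogradov [6].
* Expanding in characters $\psi$ to create a central character goes back to [4], and is used in [13, 20, 21].
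* The vector above is the familiar one supported on the units in the Kirillov model, and (1.1) is essentially a local $\gamma$-factor. Nelson [18] uses projectors of a related kind to isolate newforms.

Our contribution is the reduction to this one vector and the resulting arrangement of the proof.

### 1.5. Organisation

Section 2 derives the Kuznetsov formula in three variables. Theorem 1.1 is proved in Section 3, and Section 4 evaluates the weights for prime $q$.

### 1.6. Notation and conventions

We write $e(x)=e^{2\pi ix}$. The principal character modulo $q$ is $\psi_0$, and $r_q(n)=\tau(\psi_0,n)$ is the Ramanujan sum. A positive integer is factored as $n=n_0n'$ with $n_0\mid q^\infty$ and $(n',q)=1$, so that $\tau(\psi,n)=\overline\psi(n')\tau(\psi,n_0)$. We put $\xi_f=it_f$, or $\xi_f=(k-1)/2$ if $f$ is holomorphic. Slash operators are unitary. Implied constants may depend on $q$, $g$ and $A$.

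**Convention 1.3.** As in [13], $g$ is real on $\mathbb R$, and is holomorphic and $O((1+|t|)^{-A})$ for $|\Im t|\leqslant A$. We take $B=cA$ with a small absolute constant $c>0$, and $A$ so large that $B\geqslant30$.

## 2. Arithmetic and automorphic preliminaries

### 2.1. Two finite sums

**Lemma 2.1.** *For all integers $m$ and $n$,*

$$\chi(n+m)\overline\chi(n)=\frac1{\varphi(q)\tau(\overline\chi)}\sum_{\psi\bmod q}\tau(\overline{\chi\psi})\tau(\psi,m)\psi(n).$$

*Proof.* Both sides vanish unless $(n,q)=1$. In that case, open the two Gauß sums and sum over $\psi$. The right side becomes $\tau(\overline\chi)^{-1}\sum_x\overline\chi(x)e(x(1+m\overline n)/q)$, which equals $\chi(1+m\overline n)$ because $\chi$ is primitive. ∎

For $(\ell,q)=1$ and $q\overline q\equiv1\pmod\ell$, define

$$T(h,n,m;\ell)=\sum_{\substack{x,y\bmod\ell\\xy\equiv m\ (\mathrm{mod}\ \ell)}}e\Big(\frac{\overline q(hx+ny)}\ell\Big).$$

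**Lemma 2.2.** *For $h,n,m\geqslant1$, with $S$ the usual Kloosterman sum,*

$$T(h,n,\pm m;\ell)=\sum_{\delta\mid(\ell,n,m)}\delta\,S\Big(h',\pm\overline q^{\,2}\frac{h_0nm}{\delta^2};\frac\ell\delta\Big).$$

*Proof.* Group the terms by $\delta=(x,\ell)$, which must divide $m$. Then $x=\delta x_1$ with $x_1$ a unit modulo $\ell/\delta$, and $y\equiv\pm(m/\delta)\overline{x_1}\pmod{\ell/\delta}$. The sum over $y$ vanishes unless $\delta\mid n$, and in that case the group contributes $\delta S(\overline qh,\pm\overline qnm/\delta^2;\ell/\delta)$. Move the unit $\overline qh_0$ to the second argument. ∎

### 2.2. Hurwitz's formula

Let $X$ have period $Q$, and put $\widehat X(h)=\sum_{b\bmod Q}X(b)e(hb/Q)$. The series $\sum_{b\geqslant1}X(b)b^{-\alpha}=Q^{-\alpha}\sum_{b=1}^QX(b)\zeta(\alpha,b/Q)$ continues to $\mathbb C$ with at most a simple pole at $\alpha=1$, whose residue is the mean of $X$. Hurwitz's formula states that for $\Re\alpha<0$ the continuation equals

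$$\frac{\Gamma(1-\alpha)}Q\sum_{h\neq0}\widehat X(h)\Big(\frac{2\pi ih}Q\Big)^{\alpha-1},\tag{2.1}$$

with the principal branch of the power.

### 2.3. The Kuznetsov formula

Fix an even character $\omega$ modulo $q$, and consider forms $v$ on $\Gamma_0(q^2)$ with character $\omega$. We write their nonconstant parts as

$$2\sqrt{y\cosh\pi t}\,\sum_{n\neq0}\rho_v(n)K_{it}(2\pi|n|y)e(nx)\qquad\text{or}\qquad\Big(\frac{\pi(4\pi)^k}{\Gamma(k)}\Big)^{1/2}\sum_{n\geqslant1}\rho_v(n)n^{(k-1)/2}e(nz).$$

Let $\rho_v'(n)$ be the coefficients of $v|W_{q^2}$. For spectral parameter $t$, put

$$\mathscr L^+F(v)=\frac{2\pi i}{\sinh\pi t}\int_0^\infty(J_{2it}-J_{-2it})(x)F(x)\frac{dx}x,\qquad\mathscr L^-F(v)=8\cosh\pi t\int_0^\infty K_{2it}(x)F(x)\frac{dx}x .$$

For weight $k$, put $\mathscr L^+F(v)=4\pi i^k\int_0^\infty J_{k-1}(x)F(x)\,dx/x$ and $\mathscr L^-F(v)=0$.

**Theorem 2.3** (Kuznetsov formula). *Suppose that $x^jF^{(j)}(x)\ll\min(x^{10},x^{-10})$ for $0\leqslant j\leqslant10$. For $h,n\geqslant1$,*

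$$\sum_{(\ell,q)=1}\frac{\omega(\ell)S(h,\pm\overline q^{\,2}n;\ell)}{\ell q}F\Big(\frac{4\pi\sqrt{hn}}{\ell q}\Big)=\Big(\sum_v+\sum_{\mathfrak c}\int_{-\infty}^\infty\frac{dt}{4\pi}\Big)\rho_v(h)\overline{\rho'_v(\pm n)}\,\mathscr L^\pm F(v).\tag{2.2}$$

*In the first sum, $v$ runs over orthonormal bases of Maaß and holomorphic cusp forms. In the second, $v=E_{\mathfrak c}(\cdot,1/2+it)$ and $\mathfrak c$ runs over the singular cusps.*

This is the complex conjugate of [8, Lemmas 4.3 and 4.5] for the cusps $\infty$ and $0$, with scaling matrix $q^{-1}W_{q^2}$ at $0$. It is stated there for smooth $F$, and extends to our $F$ by approximation using [8, Lemma 4.4].

We also use newform theory [1, 9] and the following standard bounds.

* We have $|\Im t_f|\leqslant7/64$ and $\lambda_f(n)\ll n$ [14].
* The set $\{|\xi_f|\leqslant Y\}$ has $df$-measure $O(Y^3)$ for $Y\geqslant1$. This follows from Weyl's law and the lower bounds for *L*-functions on the $1$-line [11, 12].
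* Away from poles, $L(w,f\otimes\overline\psi)\ll(1+|\xi_f|)^{O(B)}$ for $|w|\leqslant3B$. This is the convexity bound [12, Chapter 5].

### 2.4. Removal of the oldforms

Put $\epsilon_f^+=1$ and $\epsilon_f^-=\epsilon_f$.

**Lemma 2.4.** *If $(h,q)=1$, the right side of (2.2) equals*

$$\frac1{2q^2}\int_{\mathcal F(\omega)}\lambda_f(h)\lambda_f(n')\overline{\gamma_f(n_0)}\,\epsilon_f^\pm\mathscr L^\pm F(f)\,df .$$

*Proof.* In the coordinate $qz$, the group $\Gamma_0(q^2)$ becomes the group of matrices in $\mathrm{SL}_2(\mathbb Z)$ that are diagonal modulo $q$. Our forms become forms for $\Gamma(q)$, on which $\mathrm{SL}_2(\mathbb Z/q\mathbb Z)$ acts unitarily. The translation $z\mapsto z+j/q$ is the action of a unipotent matrix, and conjugation by a diagonal matrix multiplies $j$ by a unit. Now $r_q(j)$ is real and is unchanged when $j$ is multiplied by a unit. Hence

$$(\Pi v)(z)=\frac1q\sum_{j\bmod q}r_q(j)\,v\Big(z+\frac jq\Big)$$

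is self-adjoint and preserves level $q^2$ and character $\omega$. It keeps the Fourier coefficients of index coprime to $q$ and deletes the others. So $\Pi$ is an orthogonal projection, and $\rho_v(h)=0$ on its kernel. In (2.2) we may therefore sum over an orthonormal basis of its image.

*Cusp forms.* Scale each newform $f$ so that $\rho_f(n)=\lambda_f(n)$ for $n\geqslant1$. The form $V_df=d^{-1/2}f|\left(\begin{smallmatrix}d&0\\0&1\end{smallmatrix}\right)$ has coefficients $\lambda_f(n/d)$. The forms $V_df$ with $dN\mid q^2$ span the cusp forms, and $\Pi$ kills those with $d>1$. Thus the forms $\Pi f$ span the image. They are orthogonal because their systems of Hecke eigenvalues away from $q$ are distinct.

The quotient $\Gamma_0(q^2)\backslash\mathbb H$ has volume $\frac\pi3q^2\prod_{p\mid q}(1+1/p)$. Rankin–Selberg unfolding gives, in both the Maaß and the holomorphic case,

$$\|\Pi f\|^2=\pi\,\mathrm{vol}\cdot\operatorname*{Res}_{s=1}\sum_{(n,q)=1}\frac{|\lambda_f(n)|^2}{n^s}=\pi\,\mathrm{vol}\cdot\frac{\varphi(q)}q\frac{L^q(1,\mathrm{Ad}^2f)}{\zeta^q(2)}=2q^2L^q(1,\mathrm{Ad}^2f).$$

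By multiplicity one, $\Pi f=\sum_{d\mid q^2/N}a_dV_df$. Comparing coefficients gives $\sum a_dd^{-s}=L_q(s,f)^{-1}$. If $d\tilde d=q^2/N$, then $(V_df)|W_{q^2}=\eta_f(\tilde d/d)^{1/2}V_{\tilde d}\overline f$. Therefore

$$\sum_{n\geqslant1}\frac{\rho'_{\Pi f}(n)}{n^s}=\eta_f\Big(\frac{q^2}N\Big)^{1/2-s}\frac{L(s,\overline f)}{L_q(1-s,f)}.$$

By (1.1), this says that $\rho'_{\Pi f}(n)=\overline{\lambda_f(n')}\gamma_f(n_0)$. Since $\Pi$ and $W_{q^2}$ preserve parity, the cuspidal part follows.

*Eisenstein series.* Consider the functions $\phi$ on $(\mathbb Z/q\mathbb Z)^2$ that are supported on primitive pairs and satisfy $\phi(uc,\overline ud)=\omega(u)\phi(c,d)$ for all units $u$. Put

$$\|\phi\|^2=\frac q{\varphi(q)}\sum_{c,d\bmod q}|\phi(c,d)|^2,\qquad E_\phi(z)=\frac12\sum_{(c,d)=1}\frac{\phi(c,d)(qy)^s}{|cqz+d|^{2s}},$$

and continue $E_\phi$ to $s=1/2+it$. In the coordinate $qz$, the cusps correspond to the orbits of $(c,d)\mapsto(uc,\overline ud)$ on primitive pairs. Each orbit has $\varphi(q)$ elements, and each cusp is singular of width $q$. So $E_{\mathfrak c}=E_\phi$ for a function $\phi$ supported on one orbit, where $|\phi|=|q^{-s}|$. These functions form an orthonormal basis, which in (2.2) may be replaced by any other.

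Let $\widetilde\phi(c,b)=q^{-1}\sum_d\phi(c,d)e(bd/q)$. Translation by $j/q$ multiplies $\widetilde\phi(c,b)$ by $e(bcj/q)$. Hence $\Pi$ acts as the orthogonal projection that restricts $\widetilde\phi$ to $(bc,q)=1$. Its image has the orthogonal basis

$$\widetilde\phi(c,b)=\psi_2(c)\psi_1(b),\qquad\text{that is,}\qquad\phi(c,d)=\psi_2(c)\tau(\psi_1,-d),\qquad\psi_1\psi_2=\omega,$$

and these functions have $\|\phi\|^2=q^2\varphi(q)$.

For such $\phi$, dropping the condition $(c,d)=1$ multiplies $E_\phi$ by $L(2s,\overline{\psi_1}\psi_2)$. For any even $\phi$, Poisson summation in $d$ shows that the unrestricted series has $n$th coefficient

$$\kappa\sum_{\substack{bc=n\\c\geqslant1}}\widetilde\phi(c,b)\Big(\frac{|b|}c\Big)^{it},\qquad\kappa=\frac{\pi^sq^{1-s}}{\Gamma(s)\sqrt{\cosh\pi t}},\qquad|\kappa|^2=q .$$

At $n=h$ this equals $\kappa\lambda_f(h)$ for $f=(\psi_1,\psi_2,t)$. The operator $W_{q^2}$ replaces $\phi(c,d)$ by $\phi(-d,c)=\tau(\psi_1,c)\psi_2(d)$, whose transform is $q^{-1}\tau(\psi_1,c)\tau(\psi_2,b)$. The coefficient at $\pm n$ then becomes $\kappa\epsilon_f^\pm\overline{\lambda_f(n')}\gamma_f(n_0)$. Division by $\|\phi\|^2|L(1+2it,\overline{\psi_1}\psi_2)|^2$ gives the stated measure. ∎

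### 2.5. A Kuznetsov formula in three variables

**Proposition 2.5.** *For $F$ as in Theorem 2.3 and all $h,n,m\geqslant1$,*

$$\sum_{(\ell,q)=1}\frac{\omega(\ell)T(h,n,\pm m;\ell)}{\ell q}F\Big(\frac{4\pi\sqrt{hnm}}{\ell q}\Big)=\frac1{2q^2}\int_{\mathcal F(\omega)}\lambda_f(h')\lambda_f(n')\lambda_f(m')\overline{\gamma_f(h_0n_0m_0)}\,\epsilon_f^\pm\mathscr L^\pm F(f)\,df .$$

*Proof.* Insert Lemma 2.2 and replace $\ell$ by $\delta\ell$. For each $\delta\mid(n',m')$, we get $\omega(\delta)$ times the left side of (2.2) for the pair $(h',h_0nm/\delta^2)$. Apply Lemma 2.4 and the Hecke relation $\sum_{\delta\mid(n',m')}\omega(\delta)\lambda_f(n'm'/\delta^2)=\lambda_f(n')\lambda_f(m')$. ∎

**Lemma 2.6.** *We have $\gamma_f(r)\ll r$. The function $\Omega(f,\psi)$ is a Dirichlet polynomial in $w_1,w_2,w_3$ whose length and coefficients are bounded in terms of $q$. In the Eisenstein case, the coefficients are entire in $t$.*

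*Proof.* Let $p\mid q$. By the Chinese remainder theorem, $\tau(\psi,pr)=\overline{\psi^*}(p)\tau(\psi,r)$ once $v_p(r)\geqslant v_p(q)$. So in both cases of (1.1), $\sum_r\overline{\gamma_f(r)}r^{-s}$ is $L_q(s,f)$ times a Dirichlet polynomial with bounded length and coefficients. This gives the bound.

It also shows that once $v_p(r_j)$ is large in terms of $q$, the coefficients on the left of (1.2) obey the same linear recurrence in $v_p(r_j)$ as $\lambda_f(r_j)\overline{\psi^*}(r_j)$. Multiplication by $L_p(w_j,f\otimes\overline\psi)^{-1}$ removes these terms. Do this for every $p$ and $j$. ∎

## 3. Proof of Theorem 1.1

### 3.1. The integral transforms

Fix $C\in\frac12+\mathbb Z$ such that $C/B$ and $A/C$ exceed suitable absolute constants. This is possible when $c$ in Convention 1.3 is small. Note that $|w_j|<3B$ on $\mathcal B$.

**Lemma 3.1.** *The following hold uniformly for $\mathsf s\in\mathcal B$.*

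1. *For $|\Re u|\leqslant A/4$, the function $\mathring g(u)$ is holomorphic in $(u,\mathsf s)$ apart from simple poles at $u=0,-1,\dots$. It is $O(|u|^{1-A/2})$ for $|\Im u|\geqslant1$. Consequently $M(z)\ll e^{-\pi|\Im z|}|z|^{-A/3}$ for $|\Re z|\leqslant2C$ and $|\Im z|\geqslant C$.*
2. *For $\Re\xi>-C$, the function $\Xi(\xi)$ is meromorphic in $(\xi,\mathsf s)$, with poles only where some $\xi+w_j$ is a nonpositive integer. Moreover, $\Theta^\pm(f)\ll|\xi_f|^{-C}$ for $|\xi_f|\geqslant2C$.*

*Proof.* Let $K=\lfloor A/2\rfloor$. Moving the integral defining $G$ to $\Im t=-A$ gives $G^{(j)}(y)\ll(1+y)^{B-A-j}$ for $j\leqslant K$. Integration by parts yields

$$\mathring g(u)=\frac{(-1)^K}{u(u+1)\cdots(u+K-1)}\int_0^\infty G^{(K)}(y)y^{u+K-1}dy.$$

With Stirling's formula, this proves (1).

Next, move the path in $\Xi$ to $\Re z=-C$, displacing it slightly if it meets a pole. We obtain

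$$\Xi(\xi)=\sum_{0\leqslant n<C-\Re\xi}\frac{(-1)^nM(-\xi-n)}{n!\,\Gamma(1+2\xi+n)}+\frac1{2\pi i}\int_{(-C)}\frac{\Gamma(\xi+z)}{\Gamma(\xi+1-z)}M(z)\,dz,$$

which gives the continuation and its poles. Write $z=-C+iy$.

If $\xi\geqslant2C$, the sum is empty and the gamma quotient has modulus $\prod_{j=0}^{2C}|\xi-C+j+iy|^{-1}\ll\xi^{-C}$. If $\xi=it$ with $|t|\geqslant2C$, the sum is $O(|t|^{-A/3})$ and the quotient is

$$\ll e^{\pi|y|}\big((1+|t+y|)(1+|t-y|)\big)^{-C-1/2}\leqslant e^{\pi|y|}|t|^{-C}.$$

In both cases $\Xi(\xi)\ll|\xi|^{-C}$. The bound for $\Theta^\pm$ follows. ∎

### 3.2. The dissection

For $\Re s_j>1$, expand the four *L*-functions with summation variables $a,\ell,b,c$, in this order. The terms with $a\ell=bc$ give $\mathcal D$, by Ramanujan's identity for $\sum\sigma_\alpha(n)\sigma_\beta(n)n^{-s}$. Let $\mathcal O(\mathsf s)$ be the sum of the terms with $a\ell>bc$. It is symmetric in $s_3$ and $s_4$. Since $g$ is real,

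$$\mathcal Z_2=\mathcal D+\mathcal O(\mathsf s)+\overline{\mathcal O(\overline{\mathsf s})}.\tag{3.1}$$

Until Section 3.5, let $\mathsf s$ lie in a small polydisc $\mathcal U$ about $(2,20,2,2)$, with $s_3\neq s_4$. There $\Re w_j>9$. Put $m=a\ell-bc$ and eliminate $a$. The integral over $t$ produces $G(m/bc)$, so Mellin inversion gives

$$\mathcal O=\frac1{2\pi i}\int_{(2)}\mathring g(u)\sum_{(\ell,q)=1}\ell^{s_1-s_2}\sum_{m\geqslant1}\frac{D_{\ell,m}(u)}{m^u}\,du,\qquad D_{\ell,m}(u)=\sum_{b,c\geqslant1}\frac{X(b,c)}{b^{s_1+s_3-u}c^{s_1+s_4-u}}.\tag{3.2}$$

Here $X(b,c)=\chi(bc+m)\overline\chi(bc)$ if $\ell\mid bc+m$, and $X(b,c)=0$ otherwise. This function has period $\ell q$ in each variable.

### 3.3. Application of Hurwitz's formula

Move the line in (3.2) to $\Re u=7$. Writing $D_{\ell,m}$ in terms of Hurwitz zeta functions shows that $D_{\ell,m}(u)\ll\ell^{10}(1+|u|)^{O(1)}$ in this strip, away from its poles. So all sums and integrals converge absolutely. We cross poles at $u=s_1+s_3-1$ and $u=s_1+s_4-1$.

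By Lemma 2.1, the mean of $X(b,c)$ over $b$ is $(c,\ell)\psi_0(c)r_q(m)/(\ell q)$ if $(c,\ell)\mid m$, and is $0$ otherwise. When $\Re s_4>\Re s_3$, the first pole therefore contributes

$$\frac{\mathring g(u)}q\sum_{m\geqslant1}\frac{r_q(m)}{m^u}\sum_{(\ell c,q)=1}\frac{(c,\ell)^{1-u}}{\ell^{\alpha}c^{\beta}},$$

where $u=s_1+s_3-1$, $\alpha=1-s_1+s_2$ and $\beta=1-s_3+s_4$. The sum over $m$ is $\zeta(u)\sum_{d\mid q}\mu(q/d)d^{1-u}$. The other sum is $\zeta^q(\alpha)\zeta^q(\beta)\zeta^q(\alpha+\beta+u-1)/\zeta^q(\alpha+\beta)$. So the contribution is $\mathcal P(\mathsf s)$, and this holds throughout $\mathcal U$ by continuation. By symmetry, the second pole contributes $\mathcal P(s_1,s_2,s_4,s_3)$. As $\mathcal R=0$ on $\mathcal U$, the two poles together give $\mathcal Q$.

On the new line, put $u=w_1-z$ and apply (2.1) in $b$ and in $c$. The two-variable transform $\widehat X$ is even, so the frequencies $(h,n)$ and $(-h,-n)$ can be paired. This gives

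$$D_{\ell,m}(u)=\frac{2\,\Gamma(w_2-z)\Gamma(w_3-z)}{(\ell q)^2}\Big(\frac{\ell q}{2\pi}\Big)^{1+2\nu-2z}\sum_\pm c^\pm(z)\sum_{h,n\geqslant1}\frac{\widehat X(h,\mp n)}{h^{w_2-z}n^{w_3-z}},$$

where $c^+(z)=\cos\frac\pi2(s_3-s_4)$ and $c^-(z)=\sin\pi(z-\nu)$. Hence

$$\mathcal O=\mathcal Q+\frac{2q^{2\nu}}{(2\pi)^{1+2\nu}}\sum_\pm\sum_{m,h,n\geqslant1}\frac1{m^{w_1}h^{w_2}n^{w_3}}\sum_{(\ell,q)=1}\frac{\widehat X(h,\mp n)}{\ell q}\Psi^\pm\Big(\frac{4\pi\sqrt{hnm}}{\ell q}\Big),\tag{3.3}$$

where

$$\Psi^\pm(x)=\frac1{2\pi i}\int_{(5)}c^\pm(z)M(z)(x/2)^{2z}dz .$$

The Chinese remainder theorem and Lemma 2.1 give

$$\widehat X(h,\mp n)=\frac{T(h,n,\pm m;\ell)}{\varphi(q)\tau(\overline\chi)}\sum_{\psi\bmod q}\psi(\mp1)\psi^2(\ell)\,\tau(\overline{\chi\psi})\tau(\psi,m)\tau(\psi,h)\tau(\psi,n).\tag{3.4}$$

### 3.4. The cubic moment

By Lemma 3.1, the line defining $\Psi^\pm$ may be placed anywhere in $|\Re z|\leqslant5$. So $\Psi^\pm$ satisfies the hypothesis of Theorem 2.3. On $\Re z=1/5$, use the absolutely convergent integrals

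$$\int_0^\infty J_{2\xi}(x)\Big(\frac x2\Big)^{2z}\frac{dx}x=\frac{\Gamma(\xi+z)}{2\Gamma(\xi+1-z)},\qquad\int_0^\infty K_{2\xi}(x)\Big(\frac x2\Big)^{2z}\frac{dx}x=\frac{\Gamma(z+\xi)\Gamma(z-\xi)}4,$$

valid for $\Re\xi>-1/5$ and $|\Re\xi|<1/5$ respectively. The reflection formula gives

$$\frac{\sin\pi(\nu+\xi)\,\Gamma(z+\xi)}{\Gamma(1+\xi-z)}-\frac{\sin\pi(\nu-\xi)\,\Gamma(z-\xi)}{\Gamma(1-\xi-z)}=\frac{\sin2\pi\xi}\pi\,c^-(z)\Gamma(z+\xi)\Gamma(z-\xi).$$

Comparing with the definition of $\Theta^\pm$, we find that for every $f$,

$$\epsilon_f^\pm\mathscr L^\pm\Psi^\pm(f)=(2\pi)^{1+2\nu}\Theta^\pm(f).$$

Insert (3.4) into (3.3), and apply Proposition 2.5 with $\omega=\psi^2$. The result converges absolutely, by Lemmas 2.6 and 3.1, the bounds in Section 2.3 and $\Re w_j>9$. We may therefore sum over $m,h,n$ first. The parts $m',h',n'$ give $\prod_jL^q(w_j,f\otimes\overline\psi)$, and the parts $m_0,h_0,n_0$ give (1.2). Thus

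$$\mathcal O=\mathcal Q+\mathcal M_++\mathcal M_-\qquad\text{on }\mathcal U.\tag{3.5}$$

### 3.5. Analytic continuation

By Lemmas 2.6 and 3.1 and the bounds in Section 2.3, the part of (1.3) with $|\xi_f|\geqslant2C$ converges absolutely and uniformly on $\mathcal B$. The remaining cuspidal terms are finite in number and meromorphic, and $\mathcal D$ and $\mathcal P$ are meromorphic too.

It remains to treat the Eisenstein integral. Its integrand $I(\xi)$ is even, by the symmetry $(\psi_1,\psi_2,t)\mapsto(\psi_2,\psi_1,-t)$. The poles of $I$ that depend on $\mathsf s$ come from $\Xi(\pm\xi)$ and from the six Dirichlet *L*-functions in the numerator. They lie among the points $1-w_j-n$ with $n\geqslant0$, which we call left poles, and their negatives, which we call right poles. The other poles are fixed. None of them is on the imaginary axis, because Dirichlet *L*-functions do not vanish on the $1$-line and $\Phi^\pm$ is regular at $0$.

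Let $\mathcal C$ be the imaginary axis with finitely many small indentations, and consider

$$\frac1{2\pi i}\int_{\mathcal C}I(\xi)\,d\xi+\sum_{\substack{\text{left poles}\\\text{to the right of }\mathcal C}}\operatorname{Res}I-\sum_{\substack{\text{right poles}\\\text{to the left of }\mathcal C}}\operatorname{Res}I.\tag{3.6}$$

For generic $\mathsf s$, Cauchy's theorem shows that (3.6) does not depend on the indentations. With no indentations, it is the Eisenstein part of $\mathcal M_++\mathcal M_-$ plus $\mathcal R$, since $I$ is even. Given any point of $\mathcal B$, choose $\mathcal C$ to avoid the poles at that point. Nearby, the integral is holomorphic, and the sums contain a fixed finite set of residues, each meromorphic in $\mathsf s$. So $\mathcal R+\mathcal M_++\mathcal M_-$ is meromorphic on $\mathcal B$.

It follows that (3.5) holds on the connected set $\mathcal B\cap\{\Re s_j>1\}$, and (3.1) gives (1.4) there. Since $L(s,\chi)$ is entire, $\mathcal Z_2$ is holomorphic on $\mathcal B$. Hence (1.4) holds throughout $\mathcal B$.

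Near the central point we have $1/5<\Re w_j<1$, so no term of (1.3) is singular and $\mathcal M_\pm$ is holomorphic. By (1.4), $\mathcal N$ is holomorphic there as well. This proves Theorem 1.1. ∎

## 4. Consequences for prime moduli

### 4.1. Proof of Corollary 1.2

Let $q$ be prime and $f\in\mathcal F(\omega)$. We claim that

$$\gamma_f(1)=\begin{cases}\eta_f&\text{if $f$ has level $q^2$},\\-\tau(\omega)/q&\text{if the level of $f$ divides $q$}.\end{cases}\tag{4.1}$$

For Eisenstein data this is (1.1). For cusp forms, $\gamma_f(1)$ is the first coefficient of $(\Pi f)|W_{q^2}$. At level $q^2$, the proof of Lemma 2.4 gives $\Pi f=f$, so this coefficient is $\eta_f$.

Suppose that the level divides $q$. Then $f|W_{q^2}$ has first coefficient zero. For $q\nmid j$, the matrix $\left(\begin{smallmatrix}j&*\\q&\overline j\end{smallmatrix}\right)\in\Gamma_0(q)$ maps $z-\overline j/q$ to $j/q-1/(q^2z)$. So $W_{q^2}$ takes $f(z+j/q)$ to $\omega(\overline j)f(z-\overline j/q)$. Since $r_q(j)=-1$ and $\omega$ is even, summing over $j$ gives (4.1).

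If $\psi^2\neq\psi_0$, then $\psi$ and $\psi^2$ are primitive. The level is then $q$ or $q^2$, and

$$\Omega(f,\psi)=\tau(\psi)^3\overline{\gamma_f(1)}=\tau(\psi)J(\psi,\psi)\tau(\psi^2)\overline{\gamma_f(1)}=\tau(\psi)J(\psi,\psi)\,\varphi(q)c_f .$$

Substituting this into (1.3) proves the corollary. ∎

### 4.2. The degenerate terms

For quadratic $\psi$, we again have $\Omega=\tau(\psi)^3\overline{\gamma_f(1)}$, with $\gamma_f(1)$ given by (4.1). For $\psi=\psi_0$ and level $q^2$, we have $\Omega=-\eta_f$. For $\psi=\psi_0$ and level $1$ or $q$, partial fractions in (1.1) show that the left side of (1.2) is

$$-q+\sum_\alpha A_\alpha\prod_{j=1}^3\frac{\alpha q^{1-w_j}-1}{1-\alpha q^{-w_j}},$$

where $\alpha$ runs over the nonzero local parameters of $f$ at $q$. At level $q$ we have $A_\alpha=q^{-1}-q$. At level $1$ we have $A_\alpha=(1-q^{-1})(q-\alpha^2)/(\alpha^2-1)$, with the sum read as a limit if $\alpha^2=1$. This evaluates every weight in $\mathcal E_\pm$.
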